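\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\hD}{\hat\Delta}
\newcommand{\he}{\hat e}
\newcommand{\ho}{\hat\omega}
\newcommand{\bk}{\bar\kappa}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sg}{\mathsf g}
\newcommand{\tO}{\widetilde O}

\title{Matter Correlators in Near-AdS$_2$ to All Orders in the Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tree-level two-point function of a scalar field on a near-extremal black hole of two-dimensional dilaton gravity, to all orders in the backreaction. The dilaton potential and the matter couplings are arbitrary analytic functions, and the field may be charged. We prove that a convergent transformation maps the wave equation to that of exact AdS$_2$, with a conformal dimension that depends on frequency and energy. For a neutral massive field, the leading correction has the SYK form for every conformal dimension, and thermodynamics fixes its coefficient. The next correction is a $T^2\log T$ term, which we give in closed form. We derive the formula for non-integer dimensions conjectured by Castro, Hollander, Martinez and Verheijden, and trace its mismatch with SYK to a conical defect. For neutral fields with $\Delta>5/2$ we obtain the quasinormal frequencies through order $T^4$; they contain a universal $T^2$ term. The results agree with known expressions for BTZ and for the charged AdS$_5$ black brane.
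\end{abstract}

\tableofcontents

\section{Introduction}

The throat of a near-extremal black hole is only approximately AdS$_2$. Jackiw--Teitelboim (JT) gravity describes the first departure from this limit, in which the dilaton runs while the metric stays rigid \cite{AP,MSY}. In the models obtained by dimensional reduction the dilaton potential is not linear. The metric is then deformed too, and matter correlators acquire corrections in powers of the temperature.

Castro, Hollander, Martinez and Verheijden \cite{CHMV} studied the first of these corrections for a neutral scalar. They showed that for a massive field the direct coupling to the dilaton is pure gauge, so that the effect comes from the metric. They evaluated it for integer conformal dimension $\Delta$, and used BTZ to conjecture its form for other values. Their answer differs from the one proposed in \cite{MSY} and from the correction in the SYK model \cite{MS}. They also concluded that quasinormal frequencies have no term of order $T^2$.

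More is known for particular black holes. Matched asymptotic expansions express the full correlator in terms of the AdS$_2$ one \cite{FLMV}. When the wave equation has only a few singular points, connection formulae of Heun type \cite{BIPT,LN} make the low-temperature expansion systematic \cite{JR,AW,FKMY}. Higher-order corrections for Reissner--Nordstr\"om have also been obtained from exact WKB \cite{LSWY}. These higher-order methods use the global form of the wave equation, so they treat one background at a time.

Here we solve the problem to all orders for an arbitrary analytic dilaton gravity. We prove that in the throat the wave equation is equivalent to that of a charged field on exact AdS$_2$. The frequency and charge of this auxiliary field are fixed by the two horizons. Its dimension $\hD$ is a convergent power series in the frequency and the energy above extremality, and an algebraic recursion computes it. The resulting correlator is \eqref{eq:GR}.

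For a neutral field with $\Delta>1$, the Euclidean correlator takes the form
\begin{equation}\label{eq:intro}
G(\tau)=Z_0\left[\frac{\pi v}{\beta\cos\pi v\left(\frac12-\frac\tau\beta\right)}\right]^{2\Delta}(1+\cdots)~,\qquad v=\frac{2\kappa_-}{\kappa_++\kappa_-}~.
\end{equation}
Here $\kappa_\pm$ are the surface gravities of the outer and inner horizons, and $\beta=1/T=2\pi/\kappa_+$. The dots stand for a series that starts at $T^2\log T$, which we determine up to constants set by the exterior, and for terms of order $T^{2\Delta-1}$ caused by reflection off the exterior. If the entropy at fixed charges is $S_0+s_1T+s_2T^2+\cdots$, then $v=1+2s_2T/3s_1+\cdots$, and the long-lived quasinormal frequencies are
\begin{equation}\label{eq:intro-qnm}
\omega_n=-2\pi i\,T\,(\Delta+n)\left(1+\frac{2s_2}{3s_1}\,T+\cdots\right).
\end{equation}
Equation \eqref{eq:qnm-neutral} gives the next two orders.

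The function in \eqref{eq:intro} is the correlator of large-$q$ SYK, and \eqref{eq:intro-qnm} has a $T^2$ term. Both facts appear to contradict \cite{CHMV}. The explanation is that the Euclidean period used there differs from the inverse Hawking temperature at the order of the correction. With that period our solution reproduces their result for integer $\Delta$ and proves their conjecture for non-integer $\Delta>1$. With the period that makes the geometry smooth, it gives \eqref{eq:intro}.

Several of our tools come from earlier work. Writing a solution in terms of a comparison function and its derivative is the method of Langer and Olver \cite{Olver}. The exponent $\hD$ is the analogue of the renormalised angular momentum of \cite{MST} and of the intermediate monodromy parameter in \cite{BIPT,LN,JR,AW}. The role of $\kappa_+^{-1}\pm\kappa_-^{-1}$ in black hole scattering is known from \cite{CL,CLMR}. Our contribution is the convergent reduction for arbitrary potentials, together with the model-independent formulae and error estimates that follow from it. We treat the scalar as a probe and neglect Schwarzian fluctuations.

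Sec.\,\ref{sec:setup} introduces the models and reduces the wave equation to AdS$_2$. Sec.\,\ref{sec:corr} derives the correlators and quasinormal modes, and compares them with \cite{CHMV}. We test the results on BTZ in Sec.\,\ref{sec:btz}, turn to higher dimensions in Sec.\,\ref{sec:higher}, and discuss SYK in Sec.\,\ref{sec:disc}. Convergence is proved in App.\,\ref{app:conv}, and App.\,\ref{app:res} covers integer and half-integer $\Delta$.

\section{Matter on the fully backreacted geometry}\label{sec:setup}

This section sets up the wave equation on the exact black hole and then removes from it everything that is pure gauge.

\subsection{Background and wave equation}

We work with the action
\begin{equation}\label{eq:action}
I=\frac{1}{16\pi G_2}\int\dd^2x\sqrt{-g}\,\big(\Phi R+V(\Phi)\big)-\int\dd^2x\sqrt{-g}\,\Big(K(\Phi)\,|\nabla\varphi-i\mathcal A\varphi|^2+M(\Phi)\,|\varphi|^2\Big)~.
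\end{equation}
The AdS$_2$ vacuum sits at a zero $\Phi_0$ of $V$. We set its radius to one, so that $V'(\Phi_0)=2$. The functions $V$, $K$ and $M$ are real analytic near $\Phi_0$, with $K(\Phi_0)=1$ and $M(\Phi_0)=\mathfrak m^2$. The model of \cite{CHMV} has $K=\Phi/\Phi_0$, $M=\mathfrak m^2K$ and $\mathcal A=0$.

\paragraph{Black hole solution.} The static solutions are
\begin{equation}
\Phi=\Phi_0+x~,\qquad \dd s^2=-F\,\dd t^2+\frac{\dd x^2}{F}~,\qquad F=W(x)-E~,\qquad W=\int_{\Phi_0}^{\Phi}V~.
\end{equation}
The constant $E=\epsilon^2$ is proportional to the energy above extremality. We hold the charges of the black hole fixed, so the background gauge field $\mathcal A=a(x)\,\dd t$ does not depend on $E$. We take $a$ to be analytic, with $a(0)=0$.

Since $W=x^2+O(x^3)$, the relation $W=y^2$ defines an analytic coordinate $y=x+O(x^2)$. In this coordinate $F=y^2-\epsilon^2$ exactly, and the potential enters only through
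\begin{equation}
J(y)=\frac{\dd x}{\dd y}=1+J_1y+J_2y^2+\cdots~.
\end{equation}
By Lagrange inversion, $J_k$ is the coefficient of $x^k$ in $(W/x^2)^{-(k+1)/2}$. In particular,
\begin{equation}
J_1=-\frac{V''(\Phi_0)}{6}~,\qquad J_2=\frac{5V''(\Phi_0)^2}{96}-\frac{V'''(\Phi_0)}{16}~.
\end{equation}

The horizons lie at $y=\pm\epsilon$. We will need their surface gravities, the harmonic mean of these, and its ratio to $\kappa_+=2\pi T$:
\begin{equation}\label{eq:kappas}
\kappa_\pm=\frac{\epsilon}{J(\pm\epsilon)}~,\qquad \frac1\bk=\frac12\left(\frac1{\kappa_+}+\frac1{\kappa_-}\right),\qquad v=\frac{\bk}{\kappa_+}~.
\end{equation}
The ratio $\epsilon/\bk=1+J_2E+\cdots$ is analytic in $E$, while
\begin{equation}\label{eq:v}
v^{-1}=1-J_1\kappa_+-J_3\kappa_+^3+O(T^4)~.
\end{equation}
The entropy above extremality is proportional to $x(\epsilon)=\kappa_++\frac32J_1\kappa_+^2+\cdots$. Writing $S=S_0+s_1T+s_2T^2+\cdots$, we therefore have
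\begin{equation}\label{eq:c}
v=1+c+O(T^2)~,\qquad c\equiv2\pi J_1T=\frac{2s_2}{3s_1}\,T~.
\end{equation}

\paragraph{Wave equation.} Define
\begin{equation}
p=\sqrt{K/J}~,\qquad \mu=MJ^2/K~,\qquad \Omega=J\,(\omega+a)~,
\end{equation}
and set $\varphi=e^{-i\omega t}\psi(y)/p(y)$. With primes now denoting $\partial_y$, the field equation is
\begin{equation}\label{eq:wave0}
(F\psi')'+\frac{\Omega^2}{F}\,\psi=\left(\mu+\frac{(Fp')'}{p}\right)\psi~.
\end{equation}
To isolate the singular terms we divide $\Omega$ by $F$,
\begin{equation}
\Omega=\ho+\he\,y+F\,\Xi(y)~.
\end{equation}
If $\Omega=\Omega_{\rm e}(y^2)+y\,\Omega_{\rm o}(y^2)$, then $\ho=\Omega_{\rm e}(E)$ and $\he=\Omega_{\rm o}(E)$. Hence $\ho$, $\he$ and $\Xi$ are holomorphic in $E$, and not merely in $\epsilon$. Evaluating at the two horizons, where $a=a_\pm$, gives
\begin{equation}\label{eq:w}
w\pm\he=\frac{\omega+a_\pm}{\kappa_\pm}~,\qquad w\equiv\frac{\ho}{\epsilon}~.
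\end{equation}
For a neutral field $w=\omega/\bk$ and $\he=\omega\,(J_1+O(E))$. The backreaction thus gives a neutral field an effective charge proportional to its frequency.

Equation \eqref{eq:wave0} now becomes
\begin{equation}\label{eq:wave}
(F\psi')'+\frac{\Sigma}{F}\,\psi=u\,\psi~,\qquad \Sigma=\Sigma_0+\Sigma_1y~,\quad \Sigma_0=\ho^2+\he^2E~,\quad\Sigma_1=2\ho\he~,
\end{equation}
where
\begin{equation}\label{eq:u}
u=\mu+\frac{(Fp')'}{p}-\he^2-2(\ho+\he y)\,\Xi-F\,\Xi^2~.
\end{equation}
The function $u$ is holomorphic for $y$ in a neighbourhood of a fixed disc $|y|\le y_0$, and for $(\omega,E)$ near the origin. At $\omega=E=0$ we write
\begin{equation}
u=\lambda_0+u_1y+u_2y^2+\cdots~,\qquad \lambda_0=\mathfrak m^2-e^2=\Delta(\Delta-1)~,\qquad Ja=e\,y+e_2\,y^2+\cdots~.
\end{equation}
We assume that $\Delta>1/2$. Note that $\Delta$ is the dimension in the extremal throat with the same charges as the black hole.

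\subsection{Reduction to exact AdS$_2$}\label{sec:reduction}

If $u$ were constant, \eqref{eq:wave} would describe a field of charge $\he$ and frequency $\ho$ on the AdS$_2$ black hole:
\begin{equation}\label{eq:ads2}
(F\chi')'+\frac{\Sigma}{F}\,\chi=\lambda\,\chi~,\qquad\lambda=\hD(\hD-1)~.
\end{equation}
Our central result is that the $y$-dependence of $u$ can be removed.

\paragraph{Statement.} \emph{Let $2\Delta\notin\mathbb Z$ and $D=F\partial_y$. There are functions $\alpha(y)$ and $\zeta(y)$, holomorphic for $|y|<y_0$, and a number $\hD$, such that}
\begin{equation}\label{eq:T}
\psi=\cT\chi\equiv\alpha\,\chi+\zeta\,D\chi
\end{equation}
\emph{maps the solutions of \eqref{eq:ads2} bijectively to those of \eqref{eq:wave}. All three are holomorphic in $(\omega,E)$ near the origin, with $\alpha|_{y=0}=1$ and $\hD(0,0)=\Delta$. They are real for real arguments, and even in $\omega$ if the field is neutral.}

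\paragraph{Derivation.} With $\cV=\lambda F-\Sigma$, the two equations read $D^2\chi=\cV\chi$ and $D^2\psi=(\cV+F(u-\lambda))\psi$. Differentiating \eqref{eq:T} gives
\begin{equation}\label{eq:DT}
D\psi=(D\alpha+\zeta\cV)\,\chi+(\alpha+D\zeta)\,D\chi~.
\end{equation}
We differentiate again and match the coefficients of $\chi$ and $D\chi$. A factor of $F$ cancels, leaving
\begin{equation}\label{eq:system}
\begin{aligned}
(F\alpha')'+2\cV\zeta'+\cV'\zeta&=(u-\lambda)\,\alpha~,\\
(F\zeta')'+2\alpha'&=(u-\lambda)\,\zeta~.
\end{aligned}
\end{equation}
Write $\alpha=\sum\alpha_ky^k$ and $\zeta=\sum\zeta_ky^k$. At $\omega=E=0$ and $\lambda=\lambda_0$ we have $\Sigma=0$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:rec}
\begin{pmatrix}k(k+1)&2k\lambda_0\\2k&k(k-1)\end{pmatrix}\begin{pmatrix}\alpha_k\\\zeta_{k-1}\end{pmatrix}=\begin{pmatrix}\sum_{j=1}^{k}u_j\,\alpha_{k-j}\\[2pt]\sum_{j=1}^{k-1}u_j\,\zeta_{k-1-j}\end{pmatrix},\qquad k\ge1~.
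\end{equation}
The determinant is $k^2\big(k^2-(2\Delta-1)^2\big)\neq0$, so $\alpha_0=1$ determines a unique formal solution. In App.\,\ref{app:conv} we prove that it converges and extends holomorphically to small $(\omega,E)$.

It remains to check invertibility. Both equations conserve the Wronskian
\begin{equation}
\cW[\psi_1,\psi_2]=\psi_2\,D\psi_1-\psi_1\,D\psi_2~.
\end{equation}
The determinant $\mathcal N$ of the map $(\chi,D\chi)\mapsto(\psi,D\psi)$ is therefore independent of $y$, and
\begin{equation}\label{eq:N}
\cW[\cT\chi_1,\cT\chi_2]=\mathcal N\,\cW[\chi_1,\chi_2]~.
\end{equation}
Evaluating \eqref{eq:T} and \eqref{eq:DT} at $y=0$ shows that $\mathcal N$ is holomorphic in $(\omega,E)$ and equals one at the origin.

\subsection{The running conformal dimension}

The first equation in \eqref{eq:system}, evaluated at $y=0$, gives the exact relation
\begin{equation}\label{eq:lambda}
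\lambda=u|_{y=0}+2E\,\alpha_2+2(\lambda E+\Sigma_0)\,\zeta_1+\Sigma_1\,\zeta_0~.
\end{equation}
Each order of $\lambda$ in $(\omega,E)$ thus follows from lower orders of $\alpha$ and $\zeta$. These in turn follow from \eqref{eq:system} by inverting the matrix in \eqref{eq:rec}. At the origin, the cases $k=1,2$ give
\begin{equation}\label{eq:low}
\alpha_1=0~,\qquad\zeta_0=\frac{u_1}{2\lambda_0}~,\qquad\alpha_2=\frac{u_1^2-u_2}{2(4\lambda_0-3)}~,\qquad\zeta_1=\frac{4\lambda_0u_2-3u_1^2}{4\lambda_0(4\lambda_0-3)}~.
\end{equation}
The term $\zeta_0D$ generates the diffeomorphism that removes the dilaton vertex in \cite{CHMV}. From now on we count $\omega\sim\epsilon$, and write $p_k$ and $\mu_k$ for the Taylor coefficients of $p$ and $\mu$.

\paragraph{Neutral fields.} Equation \eqref{eq:u} gives
\begin{equation}\label{eq:u12}
u_1=\mu_1+2p_1~,\qquad u_2=\mu_2+6p_2-2p_1^2~.
\end{equation}
Up to $O(\epsilon^4)$ we also have $\Sigma_0=\omega^2$, $\Sigma_1=2J_1\omega^2$ and $u|_{y=0}=\lambda_0-2p_2E-(J_1^2+2J_2)\,\omega^2$. Substituting in \eqref{eq:lambda}, we find
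\begin{equation}\label{eq:running}
\hD=\Delta+\gamma_E\,E+\gamma_\omega\,\omega^2+O(\epsilon^4)~,
\end{equation}
with
\begin{equation}\label{eq:gammas}
\begin{aligned}
(2\Delta-1)\,\gamma_E&=\frac{(4\lambda_0-2)u_2-u_1^2}{2(4\lambda_0-3)}-2p_2~,\\
(2\Delta-1)\,\gamma_\omega&=\frac{4\lambda_0u_2-3u_1^2}{2\lambda_0(4\lambda_0-3)}+\frac{J_1u_1}{\lambda_0}-J_1^2-2J_2~.
\end{aligned}
\end{equation}
For the model of \cite{CHMV} one sets $\mu=\mathfrak m^2J^2$, $p_1=\frac12(\Phi_0^{-1}-J_1)$ and $p_2=\frac18(3J_1^2-4J_2-\Phi_0^{-2})$.

\paragraph{Charged fields.} Here $\ho=\omega+e_2E+O(\epsilon^3)$, $\he=e+J_1\omega+O(\epsilon^2)$ and $\Xi|_{y=0}=e_2+O(\epsilon)$. The dimension now runs at first order:
\begin{equation}\label{eq:gamma1}
\hD=\Delta+\gamma_1\,\omega+O(\epsilon^2)~,\qquad(2\Delta-1)\,\gamma_1=\frac{e\,u_1}{\lambda_0}-2eJ_1-2e_2~,
\end{equation}
where $u_1=\mu_1+2p_1-2e\,e_2$.

\section{Two-point functions to all orders}\label{sec:corr}

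We now use the map $\cT$ to evaluate the correlator. The derivations in this section assume $2\Delta\notin\mathbb Z$. App.\,\ref{app:res} shows that the low-temperature expansions also hold at the remaining values of $\Delta$, with the same errors. We write $\tO(T^k)$ for a quantity that is $O(T^{k-\eta})$ for every $\eta>0$. In any expansion, terms of the order of the stated error or higher are to be dropped.

\subsection{Preliminaries}

The region outside the throat enters through a source solution $\psi_{\rm s}$ and a normalisable solution $\psi_{\rm n}$, with $\cW[\psi_{\rm s},\psi_{\rm n}]=1$. The ingoing solution defines the retarded correlator \cite{SS} and the spectral function by
\begin{equation}
\psi_{\rm in}\propto\psi_{\rm s}+G^R\,\psi_{\rm n}~,\qquad\rho=\operatorname{Im}G^R~.
\end{equation}
Taking Wronskians, we have
\begin{equation}\label{eq:GRW}
G^R=-\frac{\cW[\psi_{\rm in},\psi_{\rm s}]}{\cW[\psi_{\rm in},\psi_{\rm n}]}~,\qquad\rho=\frac{\cW[\psi_{\rm in}^*,\psi_{\rm in}]}{2i\,|\cW[\psi_{\rm in},\psi_{\rm n}]|^2}~.
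\end{equation}
We make three assumptions about the exterior.
\begin{enumerate}
\item[(i)] At a fixed $y_*\in(0,y_0)$, the values and first derivatives of $\psi_{\rm s}$ and $\psi_{\rm n}$ are holomorphic in $(\omega,E)$ near the origin. They are real for real arguments, and even in $\omega$ for a neutral field. This is the case for a wall at fixed $\Phi$ and for an AdS boundary.
\item[(ii)] The extremal black hole has no static normalisable mode. That is, at $\omega=E=0$ the solution $\psi_{\rm n}$ is not proportional to the solution $y^{\Delta-1}(1+\cdots)$.
\item[(iii)] The field is stable, and $\int\dd\omega\,|\rho|\,(1+\omega^2)^{-m}=O(T^{-m})$ for some $m$. This is used only to pass to Euclidean time.
\end{enumerate}

\subsection{The exact retarded correlator}

Equation \eqref{eq:ads2} is hypergeometric. In terms of $z=(y-\epsilon)/(y+\epsilon)$, its ingoing solution is
\begin{equation}\label{eq:chiin}
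\chi_{\rm in}=\frac{z^{-i(w+\he)/2}\,(1-z)^{\hD}}{\Gamma(1-iw-i\he)}\;{}_2F_1\big(\hD-iw,\hD-i\he;1-iw-i\he;z\big)~.
\end{equation}
For $h=\hD$ and $h=1-\hD$, let $\chi_h=y^{h-1}(1+O(1/y))$ be the Frobenius solutions at infinity. The connection formula at $z=1$ gives
\begin{equation}\label{eq:conn}
\chi_{\rm in}=C_{\hD}\,\chi_{\hD}+C_{1-\hD}\,\chi_{1-\hD}~,\qquad C_h=\frac{(2\epsilon)^{1-h}\,\Gamma(2h-1)}{\Gamma(h-iw)\,\Gamma(h-i\he)}~.
\end{equation}
The series $\chi_h$ converge for $|y|>\epsilon$. At $y=y_*$ they are holomorphic in $(\omega,E)$, because the coefficients of \eqref{eq:ads2} are and $2\hD\notin\mathbb Z$. By Sec.\,\ref{sec:reduction} and assumption (i), the four Wronskians
\begin{equation}
A=\cW[\cT\chi_{\hD},\psi_{\rm n}]~,\quad B=\cW[\cT\chi_{1-\hD},\psi_{\rm n}]~,\quad\tilde A=\cW[\psi_{\rm s},\cT\chi_{\hD}]~,\quad\tilde B=\cW[\psi_{\rm s},\cT\chi_{1-\hD}]
\end{equation}
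are then convergent power series in $\omega$ and $E$ with real coefficients. We denote their values at the origin by $A_0$, $B_0$, and so on. Assumption (ii) says that $A_0\neq0$.

Since $\alpha$ and $\zeta$ are regular at the horizon, $\cT\chi_{\rm in}$ is ingoing. Inserting it in \eqref{eq:GRW}, we obtain
\begin{equation}\label{eq:GR}
\boxed{\;G^R=\frac{\tilde A+\tilde B\,\cG}{A+B\,\cG}~,\qquad
\cG=(2\epsilon)^{2\hD-1}\,\frac{\Gamma(1-2\hD)}{\Gamma(2\hD-1)}\,\frac{\Gamma(\hD-iw)\,\Gamma(\hD-i\he)}{\Gamma(1-\hD-iw)\,\Gamma(1-\hD-i\he)}~.\;}
\end{equation}
This has the shape of the matching formula of \cite{FLMV}, but it is an identity. It holds in a fixed neighbourhood of $\omega=E=0$, for any value of $\omega/T$. All non-analytic dependence on $\omega$ and $E$ is explicit.

For real $\omega$, the behaviour of \eqref{eq:chiin} at the horizon gives $\cW[\chi_{\rm in}^*,\chi_{\rm in}]=(2i\epsilon/\pi)\sinh\pi(w+\he)$. Together with \eqref{eq:N} and \eqref{eq:GRW}, this yields
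\begin{equation}\label{eq:rho}
\rho=\frac{Z\,\sinh\pi(w+\he)}{|1+B\cG/A|^2}\;g_{\hD}~,\qquad g_h\equiv\bk^{2h-1}\,\frac{\Gamma(h+iw)\,\Gamma(h-iw)}{\Gamma(2h)}~.
\end{equation}
The prefactor is
\begin{equation}
Z=\frac{\mathcal N}{2\pi A^2}\left(\frac{2\epsilon}{\bk}\right)^{2\hD-1}\frac{\Gamma(2\hD)\,\Gamma(\hD+i\he)\,\Gamma(\hD-i\he)}{\Gamma(2\hD-1)^2}~,
\end{equation}
which is again holomorphic in $(\omega,E)$. By Stirling's formula, $\cG=O\big((\epsilon+|\omega|)^{2\hD-1}\big)$ on the real axis. The denominator in \eqref{eq:rho} accounts for waves that are reflected by the exterior back into the throat.

\subsection{Massive scalars ($\Delta>1$)}\label{sec:massive}

For a neutral field $\pi(w+\he)=\beta\omega/2$, and $Z$ and $\hD$ are functions of $\omega^2$ and $E$. The Euclidean correlator at $0<\tau<\beta$ is
\begin{equation}\label{eq:spectral}
G(\tau)=\int\frac{\dd\omega}{2\pi}\,\rho(\omega)\,\frac{e^{\omega(\beta/2-\tau)}}{\sinh(\beta\omega/2)}~.
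\end{equation}
The hyperbolic sines in \eqref{eq:rho} and \eqref{eq:spectral} cancel. What remains is governed by the standard integral
\begin{equation}\label{eq:ram}
\int\frac{\dd w}{2\pi}\,e^{2sw}\,|\Gamma(h+iw)|^2=\frac{\Gamma(2h)}{(2\cos s)^{2h}}~,\qquad|s|<\frac\pi2~.
\end{equation}
Setting $s=\pi v(\frac12-\frac\tau\beta)$, it implies
\begin{equation}\label{eq:g}
\int\frac{\dd\omega}{2\pi}\,e^{\omega(\beta/2-\tau)}\,g_h=\sg(\tau)^{2h}~,\qquad\sg(\tau)\equiv\frac{\pi v}{\beta\cos\pi v\left(\frac12-\frac\tau\beta\right)}~.
\end{equation}

We take $T\to0$ at fixed $\tau/\beta$. By assumption (iii), the range $|w|>\log^2\epsilon$ contributes less than any power of $T$ to \eqref{eq:spectral}. The same is true of \eqref{eq:g} and its derivatives. In the remaining range, the denominator of \eqref{eq:rho} is $1+\tO(T^{2\Delta-1})$, and we may Taylor expand $Z$ and $\hD$. Each factor of $\omega^2$ then becomes $\partial_\tau^2$, so that
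\begin{equation}\label{eq:allorders}
\boxed{\;G(\tau)=Z(\partial_\tau^2,E)\,\exp\Big[\big(\hD(\partial_\tau^2,E)-\Delta\big)\,\partial_h\Big]\,\sg(\tau)^{2h}\Big|_{h=\Delta}\times\Big(1+\tO(T^{2\Delta-1})\Big)~.\;}
\end{equation}
The operator is understood as its Taylor series, with $\partial_\tau^2$ and $E$ of order $T^2$. It contains only even orders. Every odd order in this expansion therefore comes from expressing $v$ and $E$ in terms of $T$.

\paragraph{First order.} The leading term of \eqref{eq:allorders} is \eqref{eq:intro}, with $Z_0=Z(0,0)$. Let $G_{\rm free}=Z_0\big[\frac\beta\pi\sin\frac{\pi\tau}\beta\big]^{-2\Delta}$. Expanding in $v-1$ gives
\begin{equation}\label{eq:first}
\frac{G(\tau)}{G_{\rm free}(\tau)}=1+c\,\Delta\left(2+\pi\,\frac{1-2\tau/\beta}{\tan(\pi\tau/\beta)}\right)+\tO\big(T^{\min(2,\,2\Delta-1)}\big)~,
\end{equation}
with $c$ given in \eqref{eq:c}. This holds for every real $\Delta>1$. The correction is independent of the exterior, and depends on $K$ and $M$ only through $\Delta$.

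The function of $\tau$ in \eqref{eq:first} is the one proposed in \cite{MSY}. Its origin, however, is the one identified in \cite{CHMV}: the coefficient comes from $V''(\Phi_0)$, and the dilaton vertex does not contribute.

\paragraph{Second and third order.} Write $Z=Z_0(1+z_EE+z_\omega\omega^2+\cdots)$, and use $E=\bk^2+O(T^4)$. For $\Delta>3/2$ we find
\begin{equation}\label{eq:second}
\frac{G(\tau)}{Z_0}=\big(1+z_E\,\bk^2+z_\omega\,\partial_\tau^2\big)\,\sg^{2\Delta}+\big(\gamma_E\,\bk^2+\gamma_\omega\,\partial_\tau^2\big)\big(\sg^{2\Delta}\log\sg^2\big)~,
\end{equation}
with relative error $\tO(T^{\min(4,\,2\Delta-1)})$. The constants $z_E$ and $z_\omega$ depend on the exterior. The logarithmic terms do not, and their coefficients are \eqref{eq:gammas}.

\subsection{Massless and light scalars ($\Delta\le1$)}\label{sec:massless}

For $\Delta\le1$, the reflected waves in \eqref{eq:rho} are at least as important as the correction in \eqref{eq:first}. For $1/2<\Delta<1$ they generically dominate, with a coefficient $B_0/A_0$ that depends on the exterior. There are nevertheless two cases with a universal answer. We again take the field to be neutral.

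\paragraph{Massless fields.} The leading term in the denominator of \eqref{eq:rho} is $2(B_0/A_0)\operatorname{Re}\cG$. To leading order, the reflection formula for the Gamma function gives
\begin{equation}\label{eq:ReG}
\operatorname{Re}\cG=(2\epsilon)^{2\Delta-1}\,\frac{\Gamma(1-2\Delta)\,\Gamma(\Delta)}{\Gamma(2\Delta-1)\,\Gamma(1-\Delta)}\,\frac{\sin\pi\Delta\,\cosh\pi w}{\pi}\,\Gamma(\Delta+iw)\,\Gamma(\Delta-iw)~.
\end{equation}
At $\Delta=1+\delta$ this vanishes as $\delta\,\epsilon\,\pi w\coth\pi w$. On the other hand, at $\omega=E=0$ we have
\begin{equation}
\cT\chi_{1-\Delta}=y^{-\Delta}\Big(1-\frac{u_1}{2\delta}\,y+\cdots\Big)~.
\end{equation}
This Frobenius series has a simple pole at $\delta=0$. Its residue is a solution that starts with $-\frac12u_1y^0$, and so equals $-\frac12u_1\cT\chi_\Delta$. It follows that $B_0/A_0=-u_1/2\delta+O(1)$ for any exterior.

The product is finite as $\delta\to0$, and App.\,\ref{app:res} justifies taking the limit. At $\Delta=1$ we obtain
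\begin{equation}\label{eq:rho1}
\rho=Z_0\,\sinh\frac{\beta\omega}2\;\frac{\pi\omega}{\sinh\pi w}\,\Big(1+u_1\epsilon\,\pi w\coth\pi w+\tO(T^2)\Big)~.
\end{equation}
The new term is equivalent to the replacement $\bk\to\bk(1+u_1\epsilon)$. By \eqref{eq:u12}, $J_1+u_1=\partial_\Phi(K+M)|_{\Phi_0}$ when $\mathfrak m=0$. Hence \eqref{eq:first} holds at $\Delta=1$, with error $\tO(T^2)$, after the substitution
\begin{equation}\label{eq:c1}
c\;\to\;2\pi T\,\partial_\Phi(K+M)\big|_{\Phi_0}~.
\end{equation}
For $K=\Phi/\Phi_0$ and $M=0$, this is the massless result of \cite{CHMV}. The difference between massless and massive fields is thus a resonance between the terms of order $T$ and $T^{2\Delta-1}$.

\paragraph{Alternative quantisation.} Suppose that $1/2<\Delta<1$, and that instead of (ii) the exterior is tuned so that $A_0=0$. Then $B_0\ne0$ and $A=O(\epsilon^2)$. Equation \eqref{eq:conn} is symmetric under $\hD\to1-\hD$, which exchanges $A$ and $B$. The derivation of Sec.\,\ref{sec:massive} therefore applies with the dimension $\Delta_-=1-\Delta\in(0,\frac12)$. The reflection term is now $A/(B\cG)=\tO(T^{1+2\Delta_-})$, which is smaller than $T$. The leading correction is again \eqref{eq:first}, with $\Delta$ replaced by $\Delta_-$.

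\subsection{Comparison with the first-order vertex computation}\label{sec:cone}

For massive fields, the Euclidean metric used in \cite{CHMV} is
\begin{equation}
\dd s^2=(1+c\cosh\varrho)\,\dd\varrho^2+(1-c\cosh\varrho)\,\frac{4\pi^2}{\beta_0^2}\sinh^2\!\varrho\;\dd\tau^2~,\qquad\tau\sim\tau+\beta_0~.
\end{equation}
Their coupling $c_\Delta$ equals our $c$ to this order, and we have renamed their period $\beta_0$. The angle around $\varrho=0$ is $2\pi(1-c)$, so the geometry has a conical defect. The smooth period is $\beta=\beta_0(1+c)$, which means that $\beta_0=2\pi/\bk$ to first order. The radial equation does not depend on the period, so we can recover their results from ours.

\paragraph{Non-integer dimensions.} The Matsubara frequencies of the cone are $\omega=i\bk|n|$, for which $w=i|n|$ and $\he=ic|n|$. For $\Delta>1$, \eqref{eq:GR} consists to this order of contact terms and a constant multiple of $\cG$. The only first-order term in $\cG$ comes from
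\begin{equation}
\frac{\Gamma(\Delta+c|n|)}{\Gamma(1-\Delta+c|n|)}=\frac{\Gamma(\Delta)}{\Gamma(1-\Delta)}\,\Big(1-c\,\pi|n|\cot\pi\Delta+O(c^2)\Big)~.
\end{equation}
The factor in brackets is the correction conjectured in \cite{CHMV}.

\paragraph{Integer dimensions.} On the cone, $\beta$ is replaced by $\beta_0$ in the kernel of \eqref{eq:spectral}, but not in $\rho$. The hyperbolic sines no longer cancel, and their ratio is $1+c\,\pi w\coth\pi w$. The relative correction is therefore $c\,\langle\pi w\coth\pi w\rangle$, where the average is taken with the weight in \eqref{eq:ram} at $s=\pi(\frac12-\frac\tau{\beta_0})$.

For integer $\Delta$ we have
\begin{equation}
|\Gamma(\Delta+iw)|^2=\frac{\pi w\,P(w)}{\sinh\pi w}~,\qquad P(w)=\prod_{m=1}^{\Delta-1}(m^2+w^2)~.
\end{equation}
Using $\pi\coth\pi w/\sinh\pi w=-\partial_w(1/\sinh\pi w)$ and integrating by parts, we find
\begin{equation}\label{eq:cone}
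\langle\pi w\coth\pi w\rangle=2+\Delta\,\pi\,\frac{1-2\tau/\beta_0}{\tan(\pi\tau/\beta_0)}+\Big\langle\frac{w\,\partial_wP}{P}\Big\rangle~.
\end{equation}
Since $w$ acts as $\frac12\partial_s$, the last term is the function $S_\Delta$ in the differential form given in App.\,B of \cite{CHMV}. For example, with $\sigma=\sin^2(\pi\tau/\beta_0)$, \eqref{eq:ram} gives
\begin{equation}
S_2=2-\tfrac43\,\sigma~,\qquad S_3=4-2\sigma-\tfrac45\,\sigma^2~,
\end{equation}
which agree with the expressions listed there. Thus \eqref{eq:cone} is the main result of \cite{CHMV}, and it is the correlator on the cone. The correlator in thermal equilibrium is \eqref{eq:first}.

\subsection{Quasinormal modes}\label{sec:qnm}

The quasinormal frequencies are the zeros of $A\,C_{\hD}+B\,C_{1-\hD}$.\footnote{Such a zero fails to be a pole of $G^R$ only if the ingoing solution, normalised as in \eqref{eq:chiin}, vanishes identically. This requires $i(w+\he)$ to be a positive integer. For a neutral field with $\Delta>1$ and $J_1\neq0$, \eqref{eq:qnm-neutral} excludes this at small $T$.} At fixed $w$ the second term is suppressed by $\epsilon^{2\Delta-1}$. By Rouch\'e's theorem, there is one simple zero near each point $\hD-iw=-n$, with $n=0,1,\ldots$ fixed. Expanding $1/\Gamma(\hD-iw)$ about that point gives
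\begin{equation}\label{eq:quant}
w=-i(\hD+n)-i\,(2\epsilon)^{2\Delta-1}\left[\frac{B_0}{A_0}\,\frac{(2\Delta)_n\,\Gamma(\Delta-ie)}{n!\;\Gamma(2\Delta-1)\,\Gamma(1-\Delta-ie)}+o(1)\right],
\end{equation}
where $(2\Delta)_n$ is a Pochhammer symbol. The exterior first affects the frequencies at order $T^{2\Delta}$. All lower orders follow from $w=-i(\hD+n)$, which involves only the Taylor coefficients of the model at $\Phi_0$.

Let $N=\Delta+n$. For a neutral field, \eqref{eq:running} gives
\begin{equation}\label{eq:qnm-neutral}
\boxed{\;\omega_n=-i\bk\,\Big[N+\big(\gamma_E-N^2\gamma_\omega\big)\,\bk^2\Big]+\tO\big(T^{\min(5,\,2\Delta)}\big)~,\;}
\end{equation}
where, by \eqref{eq:v},
\begin{equation}
\bk=2\pi T+J_1(2\pi T)^2+J_1^2(2\pi T)^3+(J_1^3+J_3)(2\pi T)^4+O(T^5)~.
\end{equation}
There is no term of order $\bk^2$, which is the observation made in \cite{CHMV}. In terms of the Hawking temperature there is a quadratic term, and for $\Delta>1$ it is \eqref{eq:intro-qnm}. For a charged field, \eqref{eq:gamma1} gives
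\begin{equation}\label{eq:qnm-charged}
\omega_n=-iN\bk-(e_2+N\gamma_1)\,\bk^2+\tO\big(T^{\min(3,\,2\Delta)}\big)~.
\end{equation}
Since $e_2$ and $\gamma_1$ are real, the damping rate of a charged field also obeys \eqref{eq:intro-qnm}.

\section{A test on near-extremal BTZ}\label{sec:btz}

The wave equation on BTZ is hypergeometric in $r^2$, so its conformal dimension cannot run. The individual terms in \eqref{eq:gammas} are nonzero for this background, which makes it a useful test.

We set $\ell_3=2$ and $r_+r_-=1$. The $s$-wave sector has $\Phi=K=r$, $M=\lambda_0\,r$ and $V=\frac12(r-r^{-3})$. Then
\begin{equation}
y=\frac12\Big(r-\frac1r\Big)~,\qquad J=1+\frac{y}{\sqrt{1+y^2}}~,\qquad p=(1+y^2)^{1/4}~,\qquad\mu=\lambda_0J^2~.
\end{equation}
We read off $J_1=1$, $J_2=0$, $p_1=0$ and $p_2=\frac14$, so that $u_1=2\lambda_0$ and $u_2=\lambda_0+\frac32$. Equation \eqref{eq:gammas} becomes
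\begin{equation}
(2\Delta-1)\,\gamma_E=\tfrac12-\tfrac12=0~,\qquad(2\Delta-1)\,\gamma_\omega=-1+2-1=0~,
\end{equation}
as required.

The horizon data are
\begin{equation}
w=\frac{2\omega}{r_+-r_-}~,\qquad\he=\frac{2\omega}{r_++r_-}~,\qquad v=\frac{2r_+}{r_++r_-}~.
\end{equation}
With these values the Gamma functions in $\cG$ are those of the exact BTZ correlator \cite{BSS,SS}. The exact long-lived frequencies are $\omega_n=-\frac i2(r_+-r_-)N=-2\pi iTvN$. They contain the $T^2$ term in \eqref{eq:intro-qnm}.

\section{Black holes in higher dimensions}\label{sec:higher}

We next apply the results to two families of charged black holes. The first gives an independent check of the formulae for charged fields. The second includes the supergravity example of \cite{CHMV}.

\subsection{Charged black branes in AdS}

Consider the Reissner--Nordstr\"om brane in AdS$_{d+1}$ with $d\geq3$. We set the AdS radius and the extremal horizon radius to one. At fixed charge, $S\propto r_+^{d-1}$ and $4\pi T=d\,(r_+-r_+^{3-2d})$. Equation \eqref{eq:c} then gives the damping rates of any minimally coupled scalar with $\Delta>1$:
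\begin{equation}\label{eq:brane}
\operatorname{Im}\omega_n=-2\pi T\,N\left(1+\frac{3d-5}{3d(d-1)}\,2\pi T+\cdots\right).
\end{equation}
This includes $d=3$, where the wave equation is not of Heun type.

For $d=4$ we can compare with Arnaudo and Withers \cite{AW}. Take a field of mass $m$, momentum $k$ and charge $e_5$, in the potential $\sqrt{3/2}\,(1-r^{-2})\,\dd t$. Its wave equation has the form \eqref{eq:wave0}, with frequencies measured in units of $\sqrt{12}$ and
\begin{equation}
y^2=r^4+\frac2{r^2}-3~,\qquad J=\sqrt{12}\,r^2\,\frac{\dd r}{\dd y}~,\qquad p^2=\frac{r^3}{J}~,\qquad\mu=(m^2r^2+k^2)\Big(\frac{\dd r}{\dd y}\Big)^2.
\end{equation}
Expanding with $r=1+y/\sqrt{12}+y^2/72+\cdots$, we find $e=e_5/\sqrt{24}$, $\lambda_0=(m^2+k^2)/12-e^2$ and
\begin{equation}
\sqrt{12}\,J_1=\frac73~,\qquad\sqrt{12}\,e_2=e~,\qquad\sqrt{12}\,u_1=\frac{4m^2+k^2}{18}+\frac23-2e^2~.
\end{equation}
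Equation \eqref{eq:gamma1} gives
\begin{equation}
\sqrt{12}\,(2\Delta-1)\,\gamma_1=-\frac{e}{36\lambda_0}\,\big(12m^2+18k^2-24-7e_5^2\big)~.
\end{equation}

Two changes of convention are needed. The gauge field of \cite{AW} vanishes at the outer horizon, which adds $a_+=e\kappa_++e_2\kappa_+^2+\cdots$ to \eqref{eq:qnm-charged}. Their momentum $\hat k$ is measured in units of the chemical potential, so that $k^2=\frac32\hat k^2(1-2\pi T/3+\cdots)$. With these changes, \eqref{eq:qnm-charged} reproduces both the real and the imaginary part of their coefficient $\tilde\omega_1$.

\subsection{Asymptotically flat black holes in four dimensions}

Take the Reissner--Nordstr\"om metric with $r_+r_-=1$. After reduction on the sphere, $x=(r^2-1)/2$, $W=r+r^{-1}-2$ and $K=r^2$. We consider the two mass functions
\begin{equation}
M=\lambda_0\,r^{-2\pm1}~.
\end{equation}
The upper sign describes a partial wave of a massless scalar with $\Delta=\ell+1\geq2$, a case also studied in \cite{LSWY}. The lower sign describes the massive scalars of the non-BPS dyonic black hole in \cite{CHMV}, which have $\Delta=2$ and $\Delta=3$.

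Writing $r=e^s$, we have
\begin{equation}
y=2\sinh\frac s2~,\qquad J=\frac{e^{2s}}{\cosh\frac s2}~,\qquad p^2=\cosh\frac s2~,\qquad\mu=\frac{\lambda_0\,e^{\pm s}}{\cosh^2\frac s2}~.
\end{equation}
Thus $J_1=2$, $J_2=\frac{15}8$, $p_1=0$, $p_2=\frac1{16}$, $u_1=\pm\lambda_0$ and $u_2=\frac14\lambda_0+\frac38$. From \eqref{eq:gammas},
\begin{equation}
\gamma_E=0~,\qquad\gamma_\omega=-\frac{8\mp2}{2\Delta-1}~.
\end{equation}

Assumption (i) fails in flat space, because the outgoing solution has a branch point at $\omega=0$. The derivation of \eqref{eq:qnm-neutral} needs less, however. It suffices that the outgoing solution be analytic near the mode on a chosen sheet, and that, suitably normalised, it tend to the decaying static solution as $\omega,E\to0$. We assume this standard low-frequency behaviour. Assumption (ii) holds because $M>0$. We then find
\begin{equation}
\omega_n=-iN\bk\left(1+\frac{(8\mp2)\,N}{2\Delta-1}\,\bk^2\right)+\tO\big(T^{\min(5,\,2\Delta)}\big)~,\qquad\bk=\frac{r_+-r_-}{r_+^2+r_-^2}~.
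\end{equation}
This fixes the frequencies of the supergravity scalars through order $T^3$ for $\Delta=2$, and through order $T^4$ for $\Delta=3$.

\section{Discussion}\label{sec:disc}

We have shown that the classical backreaction of near-AdS$_2$ acts on a probe scalar through three quantities. Two of them, $w$ and $\he$, are fixed exactly by the horizons in \eqref{eq:w}. The third is the running dimension $\hD$. Everything else is absorbed into functions that are analytic in the frequency and the energy. This led to the exact correlator \eqref{eq:GR}, its Euclidean expansion \eqref{eq:allorders}, and the frequencies \eqref{eq:qnm-neutral} and \eqref{eq:qnm-charged}. We close with two comments.

\paragraph{Relation to SYK.} The correction \eqref{eq:first} has the same dependence on $\tau$ as the leading correction in SYK \cite{MS}. By Sec.\,\ref{sec:massless}, this remains true for dimensions between $0$ and $1/2$, which is the range of the SYK fermion. The tension noted in \cite{CHMV} is therefore absent.

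At large $q$ the coefficient can be compared as well. In that limit the SYK propagator is proportional to $\sg^{2/q}$, with $v$ replaced by $v_{\rm SYK}=2\theta/\pi$, where $\beta\mathcal J=2\theta/\cos\theta$ \cite{MS}. The free energy given in \cite{MS} implies that, up to additive constants and a common factor, the entropy is $-\theta^2$ and the energy is $-\mathcal J\sin\theta$. The analytic dilaton gravity with this equation of state has
\begin{equation}
\Phi-\Phi_0\propto\frac{\pi^2}4-\theta^2~,\qquad W\propto1-\sin\theta~.
\end{equation}
If its outer horizon is at $\theta$, its inner horizon is at $\pi-\theta$. Hence
\begin{equation}
\frac{2\pi}{\kappa_+}=\frac{2\theta}{\mathcal J\cos\theta}~,\qquad\frac{2\pi}{\kappa_-}=\frac{2(\pi-\theta)}{\mathcal J\cos\theta}~,\qquad v=\frac{2\kappa_-}{\kappa_++\kappa_-}=\frac{2\theta}{\pi}=v_{\rm SYK}~.
\end{equation}
The two parameters agree at every temperature. The ``fake temperature'' that sets the decay of SYK correlators \cite{LS,BMP} thus equals the harmonic mean of the two horizon temperatures of this model. This is a statement about $v$ and does not establish a duality. A full match would also constrain $K$, $M$ and the exterior.

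\paragraph{Limitations and extensions.} We have treated a single field whose radial equation decouples. Fields that mix with the dilaton, such as the five-dimensional squashing mode considered in \cite{CHMV}, must first be decoupled, or else require a matrix version of \eqref{eq:T}. We have not studied $\Delta=1/2$ or complex $\Delta$. Finally, our formulae hold at temperatures well above the scale at which Schwarzian fluctuations become large. It would be interesting to learn whether the running of $\hD$ has a counterpart in that regime.

\appendix

\section{Convergence of the reduction}\label{app:conv}

This appendix completes the proof of the statement in Sec.\,\ref{sec:reduction}. Let $X_j$ be the Banach space of power series $f=\sum f_ky^k$ with norm
\begin{equation}
\|f\|_j=\sum_{k\ge0}(1+k)^j\,|f_k|\,y_0^k~.
\end{equation}
The space $X_0$ is a Banach algebra, $\partial_y:X_j\to X_{j-1}$ is bounded, and the inclusion $X_2\subset X_1$ is compact. Since $u$ is holomorphic on a larger disc, it is a holomorphic function of $(\omega,E)$ with values in $X_0$.

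Let $\mathcal E(\alpha,\zeta,\lambda;\omega,E)$ be the pair obtained by subtracting the right-hand sides of \eqref{eq:system} from the left-hand sides. It is a holomorphic map with values in $X_0\oplus X_0$, defined for $(\alpha,\zeta)\in X_2\oplus X_2$. It is linear in $(\alpha,\zeta)$. Let $L$ be this linear map at $\lambda=\lambda_0$ and $\omega=E=0$.

\paragraph{Index.} The operator $\partial_y\,y^2\,\partial_y+1$ multiplies $y^k$ by $k^2+k+1$, so it is an isomorphism from $X_2$ to $X_0$. The map $L$ differs from two copies of it by terms with at most one derivative. These terms factor through $X_1$ and are compact. Hence $L$ is Fredholm of index zero.

\paragraph{Kernel and range.} By \eqref{eq:rec}, an element of the kernel is determined by $\alpha_0$, so the kernel has dimension at most one. The first component of $L(\alpha,\zeta)$ always vanishes at $y=0$, so the range has codimension at least one. As the index is zero, both numbers equal one.

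This has two consequences. The formal solution of \eqref{eq:rec} with $\alpha_0=1$ lies in $X_2\oplus X_2$, and therefore converges. Moreover, $L$ maps the subspace $\alpha_0=0$ bijectively onto the pairs whose first component vanishes at $y=0$.

\paragraph{Deformation.} At this solution, the first component of $\partial_\lambda\mathcal E$ is $2y^2\zeta'+2y\zeta+\alpha$. It equals one at $y=0$, so $\partial_\lambda\mathcal E$ is not in the range of $L$. The derivative of $\mathcal E$ with respect to $(\alpha,\zeta,\lambda)$ at fixed $\alpha_0=1$ is therefore an isomorphism.

The holomorphic implicit function theorem now gives a locally unique solution of $\mathcal E=0$ that is holomorphic in $(\omega,E)$. Since $\Delta\ne1/2$, $\hD$ is a holomorphic function of $\lambda$. Uniqueness implies that the solution is real for real parameters. For a neutral field $u$ and $\Sigma$ are even in $\omega$, and uniqueness implies that the solution is even too.

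The argument also applies to complex $\Delta$ with $2\Delta\notin\mathbb Z$. Treating $\Delta$ as a further parameter, the solution is holomorphic in it. The neighbourhood of $\omega=E=0$ can then be chosen uniformly on compact sets of such $\Delta$.

\section{Integer and half-integer dimensions}\label{app:res}

Suppose that the dimension is $\Delta_*$, with $k_*=2\Delta_*-1$ a positive integer. The individual terms in \eqref{eq:GR} can then be singular. The solutions of the wave equation are analytic in the mass, however, and we use this to transfer our estimates to $\Delta_*$.

For $y<y_*$, add the constant $\Delta(\Delta-1)-\Delta_*(\Delta_*-1)$ to $u$, and keep the data at $y_*$ fixed. Let $\Delta$ range over the complex disc $|\Delta-\Delta_*|\le\eta$. For small $\eta$, the reduction holds uniformly on the boundary circle. The coefficient $A_0$ involves only the Frobenius solution with the larger exponent, so it is holomorphic and nonzero on the whole disc.

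\paragraph{From the circle to the centre.} Let $f_\epsilon(\Delta)$ be holomorphic on the closed disc. Suppose that, uniformly on the circle,
\begin{equation}\label{eq:lemma}
f_\epsilon=\sum_{j<b}\sum_l f_{jl}(\Delta)\,\epsilon^j\log^l\epsilon+O(\epsilon^b)~,
\end{equation}
where the sum is finite and the $f_{jl}$ are holomorphic on the punctured disc. We have $\oint(\Delta-\Delta_*)^m f_\epsilon\,\dd\Delta=0$ for all $m\ge0$. The functions $\epsilon^j\log^l\epsilon$ are asymptotically independent, so the same integrals vanish for each $f_{jl}$. Hence every $f_{jl}$ is regular at $\Delta_*$. The remainder is then holomorphic on the disc, and by the maximum principle \eqref{eq:lemma} holds at the centre.

\paragraph{Spectral function.} Normalise $\psi_{\rm in}$ to behave as $z^{-i(w+\he)/2}/\Gamma(1-iw-i\he)$ at the horizon, and define
\begin{equation}
\mathcal D(w,\Delta)=(2\epsilon)^{\Delta-1}\,\cW[\psi_{\rm in},\psi_{\rm n}]~.
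\end{equation}
For $\epsilon>0$ this is holomorphic in $w$ and $\Delta$, by the Frobenius construction at the horizon. For a neutral field and real $w$, consider
\begin{equation}
\mathcal Q\equiv\frac{g_\Delta\,\sinh(\beta\omega/2)}{\rho}=2\pi\,(2\epsilon)^{1-2\Delta}\,g_\Delta\;\mathcal D(w,\Delta)\,\mathcal D(-w,\Delta)~.
\end{equation}
The second form follows from \eqref{eq:GRW} and is holomorphic on the disc. On the circle, \eqref{eq:rho} gives
\begin{equation}\label{eq:Q}
\mathcal Q=\frac{g_\Delta}{Z\,g_{\hD}}\,\Big(1+\frac BA\,\cG(w)\Big)\Big(1+\frac BA\,\cG(-w)\Big)~.
\end{equation}
This has the form \eqref{eq:lemma} with $b=k_*-3\eta$, uniformly for $|w|\le\log^2\epsilon$. The expansion of $\mathcal Q$ below order $k_*$ therefore holds at $\Delta_*$. Since $\eta$ is arbitrary, its error is $\tO(T^{2\Delta_*-1})$.

In the expansion of $\log\mathcal Q$, the coefficient of $\log\epsilon$ is $-2(\hD-\Delta)$. The Taylor coefficients of $\hD$ of order less than $k_*$ are thus regular at $\Delta_*$, and it follows that those of $Z$ are too. This establishes \eqref{eq:allorders}, \eqref{eq:first} and \eqref{eq:second} at $\Delta_*$.

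For $\Delta_*=1$ we keep one more term. On the circle, \eqref{eq:Q} reads
\begin{equation}
\mathcal Q=\frac1{Z_0}\Big(1+\frac{2B_0}{A_0}\operatorname{Re}\cG\Big)+O(\epsilon^{2-5\eta})~,
\end{equation}
where $\operatorname{Re}\cG$ stands for the analytic expression \eqref{eq:ReG}. We showed in Sec.\,\ref{sec:massless} that the explicit term is regular at $\Delta=1$. The maximum principle then gives \eqref{eq:rho1}.

\paragraph{Quasinormal modes.} On the circle we have
\begin{equation}
\mathcal D=(2\epsilon)^{\Delta-1}\,\frac{A\,C_{\hD}+B\,C_{1-\hD}}{\alpha(\epsilon)-i\,\Omega(\epsilon)\,\zeta(\epsilon)}\;\xrightarrow[\epsilon\to0]{}\;\frac{A_0\,\Gamma(2\Delta-1)}{\Gamma(\Delta-iw)\,\Gamma(\Delta-ie)}~,
\end{equation}
uniformly for $w$ in compact sets. By the maximum principle, the convergence is uniform on the disc. Rouch\'e's theorem then gives a unique simple zero near $w=-i(\Delta+n)$, which is holomorphic in $\Delta$. Applying \eqref{eq:lemma} to the corresponding frequency extends \eqref{eq:qnm-neutral} and \eqref{eq:qnm-charged} to $\Delta_*$.

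\end{document}
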